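\documentclass[12pt]{amsart}
\usepackage{latexsym}
\title{A universal covering theorem for open 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Int}{\mathrm{int}\,}
\newcommand{\pf}{\noindent\textbf{Proof:}\ }
\newcommand{\eop}{$\Box$\bigskip}

\begin{document}

\begin{abstract}
It is shown that for every aspherical open 3-manifold $M$ there is a
3-manifold $N$ such that $N\times\R$ is diffeomorphic to $M\times\R$ and
every covering space of $N$ with finitely generated fundamental group is
tame. In particular $N$ is covered by $\R^3$. No finiteness condition is
placed on $\pi_1(M)$. It follows that the groups of covering translations
of Whitehead manifolds are exactly the groups which act freely and properly
discontinuously on $\R^3$ with non-compact quotient. If $M$ is not
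aspherical, then $N$ can be chosen to be covered by the complement of a
tame, totally disconnected set in $S^3$. In the opposite direction, each
aspherical open $M$ has the same product with $\R$ as a continuum of
3-manifolds whose universal covering spaces are pairwise non-homeomorphic.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $M$ is a connected, aspherical 3-manifold without boundary. If $M$
is closed, then its universal covering space is $\R^3$. This was the
``universal covering conjecture,'' and it follows from the work of Perelman
\cite{Pe,MT}. More generally, each non-compact covering space of $M$ with
finitely generated fundamental group is \textbf{tame}, i.e.\ it is the
interior of a compact 3-manifold. This was Simon's conjecture \cite{Si},
and it follows from geometrization and the theorem of Agol \cite{Ag} and
Calegari and Gabai \cite{CG}. If $M$ is open, then both statements can
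fail. The universal covering space may be a \textbf{Whitehead manifold},
that is, a contractible open 3-manifold other than $\R^3$. Even when it is
$\R^3$, the manifold $M$ may have finitely generated fundamental group
without being tame \cite{ST}. Myers \cite{My1} and Wright \cite{Wr} found
large classes of Whitehead manifolds which have no covering translations.
Tinsley and Wright \cite{TW} and Myers \cite{My2} constructed others on
which $\mathbf{Z}$ acts. In \cite{My3} Myers realized every countable free
group, using end sums along trees on which only free groups can act, and in
\cite{My4} he studied the finitely generated groups which act on Whitehead
manifolds having no non-trivial planes.

These results raise the question of which groups are groups of covering
translations of Whitehead manifolds, and in particular whether the group
alone can force the covering space to be exotic. In each dimension
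$n\geq4$ it can, for the fundamental groups of Davis's manifolds \cite{Da}
act freely on contractible $n$-manifolds but do not so act on $\R^n$. In
dimension three a finitely generated group cannot do this. An open $M$ with
such a group is homotopy equivalent to the interior of its compact core
\cite{Sc}, and this is covered by $\R^3$ \cite{Wa}. For other groups there
is no compact core. Each finitely generated subgroup acts on $\R^3$, but
even a compatible family of such actions need not have a properly
discontinuous union.

This paper answers the question for all groups. We show that the universal
covering conjecture and Simon's conjecture hold for every aspherical
3-manifold, provided that one identifies 3-manifolds whose products with a
line are diffeomorphic. That is, $M\times\R\cong N\times\R$ for some $N$
all of whose non-compact covering spaces with finitely generated
fundamental group are tame (Theorem 3.1). Thus every group of covering
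translations of a contractible open 3-manifold $W$ is also a group of
covering translations of $\R^3$, and the two actions become conjugate on
$W\times\R\cong\R^3\times\R$. The case of the trivial group is McMillan's
theorem \cite{Mc1} that $W\times\R\cong\R^4$. There is a corresponding
result without asphericity (Theorem 4.1). It implies that every 3-manifold
group acts freely and properly discontinuously on a domain in $S^3$,
although there are even contractible 3-manifolds which do not embed in
$S^3$ \cite{KM}. Finally, each open aspherical $M$ is equivalent in the
same sense to a continuum of manifolds covered by pairwise non-homeomorphic
Whitehead manifolds (Theorem 5.1). Belegradek \cite{Be} proved a theorem of
this kind in dimensions $n\geq 4$ and remarked that it should hold for
$n=3$, where his proof fails.

The proof starts from the fact, used by McMillan \cite{Mc2} and by Brin and
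Thickstun \cite{BT}, that $M$ is exhausted by manifolds obtained by adding
handles of index at most one to submanifolds with incompressible boundary.
As in \cite{Mc1}, passing these handles through each other does not change
$M\times\R$. We lift each stage of the exhaustion to a covering space and
move its handles into a compact core there. The core is only immersed in
$M$, but the handles, being thin, still project to embedded handles. The
next stage is made to contain the projection of the core. The new manifold
is therefore a limit both of a sequence of embeddings, which makes it a
manifold, and of a sequence of $\pi_1$-injective immersions of compact
manifolds, which controls its covering spaces. To obtain tameness we also
unknot each core in a covering space of the next one. This step is a
variant of the uniqueness theorem for cores of McCullough, Miller, and
Swarup \cite{MMS}, and we prove it by Stallings' method of folding
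\cite{St}.

We rely on geometrization and on the tameness theorem, and we claim nothing
new for closed manifolds. The point of Theorems 3.1 and 4.1 is that the
group may be infinitely generated. They concern the actions which occur on
Whitehead manifolds as a class; they do not decide whether a given
Whitehead manifold is a non-trivial covering space.

\section{Background Material}

We work in the smooth category and round corners without comment. Manifolds
are connected, but submanifolds may be disconnected or empty. Our
references for 3-manifolds are \cite{He} and \cite{Ja}. We use the
Poincar\'e conjecture freely. Thus aspherical 3-manifolds are
$P^2$-irreducible, and a $P^2$-irreducible 3-manifold which is not closed
is aspherical, so that its covering spaces are again $P^2$-irreducible. An
\textbf{exhaustion} of an open manifold is a sequence of compact,
codimension zero submanifolds, each in the interior of the next, whose
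union is the manifold. A \textbf{core} of a 3-manifold is a compact,
connected, codimension zero submanifold whose inclusion induces an
isomorphism of fundamental groups.

\begin{prop} Let $X$ be a 3-manifold with $\pi_1(X)$ finitely generated,
and let $F$ be a compact union of components of $\partial X$. Then $X$ has
a core $C$ with $C\cap\partial X=F$. If $X$ is irreducible, then $C$ can be
chosen irreducible. \end{prop}

\pf This is McCullough's relative form \cite{MC} of Scott's theorem
\cite{Sc}. For the last statement fill in balls bounded by spheres in
$\partial C$. \eop

\begin{prop} An open, $P^2$-irreducible 3-manifold $X$ is tame if and only
if for each compact polyhedron $P\subseteq X$ every component of $X-P$ has
finitely generated fundamental group. \end{prop}

\pf This is Tucker's theorem \cite{Tu}. \eop

\begin{prop} Let $\widehat X$ be a covering space of a compact,
$P^2$-irreducible 3-manifold. If $\pi_1(\widehat X)$ is finitely generated
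and $\widehat X$ is not closed, then $\Int\widehat X$ is tame. \end{prop}

\pf In the orientable case this is Simon's conjecture; see \cite{Ca} for
its deduction from \cite{Si,Ag,CG} and geometrization. In general apply
that case to the orientable double covers and use Proposition 2.2. \eop

Let $K$ be a compact, codimension zero submanifold of $\Int X$. A finite
graph $\Gamma$ in $\Int X-\Int K$ is \textbf{attached to $K$} if
$\Gamma\cap K$ consists of vertices of valence one, called its
\textbf{feet}. A regular neighborhood of $K\cup\Gamma$ is a
\textbf{$K$-handlebody}. Equivalently, it is obtained from a collar
neighborhood of $K$ by adding 0-handles and 1-handles.

Suppose $A$ and $B$ are 3-manifolds each of which contains a copy of $K$ in
its interior. A \textbf{$K$-immersion} from $A$ to $B$ is an immersion
$\varphi:A\rightarrow\Int B$ which is the identity on $K$ and has
$\varphi^{-1}(K)=K$. We write $\varphi\sim_K\psi$ if $\varphi$ and $\psi$
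are joined by a smooth path of $K$-immersions. This relation is respected
by composition. If $K\subseteq K'$, then a $K'$-immersion is a
$K$-immersion.

\begin{prop} Let $V$ be a $K$-handlebody with graph $\Gamma$, and let
$\varphi:V\rightarrow X$ be a $K$-immersion.
\begin{enumerate}
\item Suppose $\varphi|\Gamma$ is homotopic to an embedding with image
$\Gamma'$ by a homotopy which fixes the feet and keeps the rest of $\Gamma$
off $K$. Then $\varphi\sim_K\psi$, where $\psi$ is an embedding onto a
regular neighborhood of $K\cup\Gamma'$. In particular there is always an
embedding $\psi$ with $\varphi\sim_K\psi$.
\item Suppose $\varphi\sim_K\psi$ and both are embeddings. Let $J$ and $J'$
be compact intervals with $J\subseteq\Int J'$. Then $\varphi\times id$ and
$\psi\times id$ are isotopic embeddings of $V\times J$ in
$\Int(X\times J')$.
\end{enumerate}
\end{prop}

\pf (1) Shrink $V$ into a small neighborhood of $K\cup\Gamma$. Move the
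0-handles along the paths of the vertices. By general position the cores of
the 1-handles move through immersed arcs, and we carry their normal
framings along. The last statement holds because a generic map of a graph
into a 3-manifold is an embedding.

(2) Let $\varphi_t$ be a path of $K$-immersions from $\varphi$ to $\psi$. A
generic homotopy of a graph in a 4-manifold is an isotopy, and $\Gamma$
minus its feet stays in $X-K$. So after a small perturbation
$\varphi_t\times id$ is, for all $t$, an immersion which is injective on
$(K\times J)\cup(\Gamma\times\{x\})$, where $x\in\Int J$. By compactness it
is injective on a fixed neighborhood of this set, and $V\times J$ can be
shrunk into that neighborhood by an isotopy. \eop

\begin{prop} Let $K_0\subseteq K_1\subseteq\cdots$ be compact 3-dimensional
submanifolds common to two open 3-manifolds $M$ and $N$. Let $\{U_k\}$ and
$\{V_k\}$ be exhaustions of $M$ and $N$ in which $U_k$ and $V_k$ are
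$K_k$-handlebodies. Suppose there are injective $K_k$-immersions
$\alpha_k:V_k\rightarrow U_{k+1}$ and $\beta_k:U_k\rightarrow V_{k+1}$ such
that
\[ \beta_{k+1}\alpha_k:V_k\rightarrow V_{k+2}\quad\mbox{and}\quad
   \alpha_{k+1}\beta_k:U_k\rightarrow U_{k+2} \]
are related by $\sim_{K_k}$ to the inclusions. Then $M\times\R$ and
$N\times\R$ are diffeomorphic. \end{prop}

\pf We use an argument of Mazur \cite{Mz}. Consider a sequence of compact
manifolds, each embedded in the interior of the next. By the isotopy
extension theorem the diffeomorphism type of its direct limit depends only
on the isotopy classes of the embeddings. Now take the sequence
$V_0\rightarrow U_1\rightarrow V_2\rightarrow\cdots$ and multiply the term
of index $k$ by $[-k-1,k+1]$. By Proposition 2.4 (2) the even terms have
limit $N\times\R$ and the odd terms have limit $M\times\R$. \eop

A \textbf{block} in a 3-manifold $X$ is a compact, codimension zero
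submanifold $K$ of $\Int X$ each of whose boundary components is
$\pi_1$-injective in $X$. The components of $K$ and of $X-\Int K$ are then
$\pi_1$-injective as well. When $X$ is $P^2$-irreducible we also require
that no component of $\partial K$ be a sphere. In this case the components
of $K$ and of $X-\Int K$ are $P^2$-irreducible, and by Kneser's conjecture
\cite[Theorem 7.1]{He} the fundamental group of a component of $K$ is
freely indecomposable and is not cyclic.

Suppose $X$ is compact and $P^2$-irreducible, $\partial X\neq\emptyset$,
and $K$ is a block in $X$. Cut $X$ along compressing disks which miss $K$
for as long as possible, and discard the resulting balls. This shows that
\begin{itemize}
\item[$(*)$] $X$ is an $R$-handlebody for some block $R$ with
$K\subseteq\Int R$.
\end{itemize}
For open manifolds one has the following fact; compare \cite{Mc2,BT}.

\begin{prop} Let $K$ be a block in an open 3-manifold $M$, and let
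$P\subseteq M$ be compact. Then there are a block $K'$ with
$K\subseteq\Int K'$ and a connected $K'$-handlebody $U$ with
$P\subseteq\Int U$. \end{prop}

\pf Choose a compact, connected $Q_0$ containing $P\cup K$ in its interior.
Compress its boundary repeatedly in $M-K$, on either side. This gives a
finite sequence $Q_0,\ldots,Q_n$, and by the loop theorem $Q_n$ has
$\pi_1$-injective boundary. If $M$ is $P^2$-irreducible, then the spheres
in $\partial Q_n$ bound balls which miss $K$. We add these balls to $Q_n$
and regard the components which are balls as 0-handles. Thus $Q_n$ lies in
the interior of a $K'$-handlebody $U$, where $K'$ is a block and
$K\subseteq\Int K'$.

Suppose $Q_{i+1}$ lies in the interior of such a $U$. If $Q_{i+1}$ was
obtained by adding a 2-handle to $Q_i$, then $Q_i\subseteq\Int U$.
Otherwise $Q_i$ is a regular neighborhood of $Q_{i+1}\cup\gamma$, where
$\gamma$ is an arc in $M-K$. Make $\gamma$ transverse to $\partial U$ and
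add 1-handles to $U$ along the arcs of $\gamma-\Int U$. After an ambient
isotopy fixed on $K$ the new $U$ contains $Q_i$ in its interior. By
descending induction this holds for $Q_0$. Keep only the component of $U$
which contains $Q_0$. \eop

\section{The General Result}

\begin{thm} Let $M$ be an aspherical 3-manifold without boundary. Then
there is a 3-manifold $N$ such that $N\times\R$ is diffeomorphic to
$M\times\R$ and every non-compact covering space of $N$ with finitely
generated fundamental group is tame. Hence
\begin{enumerate}
\item The universal covering space of $N$ is $\R^3$.
\item If a group acts freely and properly discontinuously on a contractible
open 3-manifold $W$, then it acts in this way on $\R^3$, so that
$W\times\R$ and $\R^3\times\R$ are equivariantly homeomorphic. Here the
action on the factor $\R$ is trivial.
\item A group is the group of covering translations of some Whitehead
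manifold if and only if it acts freely and properly discontinuously on
$\R^3$ with non-compact quotient.
\end{enumerate}
\end{thm}

\pf We begin with the three consequences. (1) A tame contractible
3-manifold is the interior of a compact contractible one, which is a ball.
(2) Let $M$ be the quotient of $W$, and lift the diffeomorphism
$M\times\R\rightarrow N\times\R$ to the universal covering spaces.
(3) If $W$ is a Whitehead manifold, then its quotient $M$ is not closed, by
Proposition 2.3. So $H_3(N;\mathbf{Z}/2)=H_3(M;\mathbf{Z}/2)=0$, and $N$ is
not closed. The converse follows from Theorem 5.1 below, whose proof is
independent of this section.

If $M$ is closed, then we may take $N=M$ by Proposition 2.3. Assume from
now on that $M$ is open. We need three preliminary results. The first two
do not require asphericity.

\begin{prop} Let $K$ be a block in $X$, and let
$p:\widehat X\rightarrow X$ be a covering space with $\pi_1(\widehat X)$
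finitely generated. Let $A$ be a compact, connected submanifold of
$\Int\widehat X$ such that $p|A$ is a $K$-immersion and
$\pi_1(A)\rightarrow\pi_1(\widehat X)$ is onto. Let $Y$ be the union of the
copy of $K$ in $A$ and those components $E_1,\ldots,E_r$ of
$p^{-1}(X-\Int K)$ which meet $A$. Then
\begin{enumerate}
\item $\pi_1(Y)\rightarrow\pi_1(\widehat X)$ is an isomorphism, and each
$\pi_1(E_i)$ is finitely generated.
\item Each component $Z$ of the closure of $\widehat X-Y$ meets $Y$ in a
connected surface whose fundamental group maps onto $\pi_1(Z)$.
\end{enumerate}
\end{prop}

\pf The frontier of $Y$ consists of components of $p^{-1}(\partial K)$.
These are $\pi_1$-injective, and so $Y$ is $\pi_1$-injective. It contains
$A$, so it carries all of $\pi_1(\widehat X)$. Splitting $Y$ along the copy
of $\partial K$ expresses this group as the fundamental group of a finite
graph of groups with finitely generated edge groups. The vertex groups are
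therefore finitely generated. For (2) split $\widehat X$ along the frontier
of $Y$. If $Z$ met $Y$ in two surfaces, or in one whose group is a proper
subgroup of $\pi_1(Z)$, then $\pi_1(Y)$ would be a proper subgroup of
$\pi_1(\widehat X)$. \eop

\begin{prop}[Core Lemma] Let $K$ be a block in an open 3-manifold $M$, and
let $U$ be a connected $K$-handlebody in $M$. Let $H$ be the image of
$\pi_1(U)$ in $\pi_1(M)$, and let $p:M_H\rightarrow M$ be the corresponding
covering space. Then $M_H$ has a core $C$ such that $f=p|C$ is a
$K$-immersion. There is an injective $K$-immersion $b:U\rightarrow C$,
homotopic to the lift of $U$, such that $fb$ is related by $\sim_K$ to the
inclusion $U\rightarrow M$. If $M$ is $P^2$-irreducible, then so is $C$.
\end{prop}

\pf Lift $U$ to $M_H$ and apply Proposition 3.2 with $A=U$. Let $F_i$ be
the part of $\partial E_i$ which lies on the lifted copy of $K$. By
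Proposition 2.1 there is a core $C^i$ of $E_i$ with
$C^i\cap\partial E_i=F_i$, irreducible if $M$ is $P^2$-irreducible. Let
$C=K\cup C^1\cup\cdots\cup C^r$. By van Kampen's theorem $C$ is a core of
$Y$, and hence of $M_H$. It meets $p^{-1}(K)$ only in the lifted copy of
$K$. The part of the graph of $U$ in $E_i$ can be homotoped, fixing its
feet and otherwise staying in $\Int E_i$, to an embedding in $C^i$. Apply
Proposition 2.4 (1) in $\Int Y$ to obtain $b$. Since $\Int Y$ meets no
other component of $p^{-1}(K)$, the resulting path of immersions projects
to a path of $K$-immersions into $M$. \eop

\begin{prop}[Unknotting Lemma] Let $Y$ be a tame, open, $P^2$-irreducible
3-manifold. Let $C$ be a core of $Y$ which is an $R$-handlebody, where $R$
is a block in $Y$. Then the inclusion $C\rightarrow Y$ is related by
$\sim_R$ to an embedding whose image $C'$ has $Y-\Int C'$ diffeomorphic to
$\partial C'\times[0,\infty)$. \end{prop}

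\pf Let $Y=\Int\overline Y$ with $\overline Y$ compact. By $(*)$,
$\overline Y$ is an $R'$-handlebody for a block $R'$ with
$R\subseteq\Int R'$. Thus $\pi_1(Y)$ is the free product of a free group
and the groups of the components of $R'$. Since $C$ is a core, it has a
similar decomposition coming from $R$. The non-free factors are freely
indecomposable, so by the Kurosh subgroup theorem each component of $R'$
contains exactly one component of $R$, and the inclusion induces an
isomorphism on $\pi_1$. As in Proposition 3.2 (2), each component of
$R'-\Int R$ meets $R$ in a connected surface which carries its fundamental
group. It is therefore a product \cite[Theorem 10.2]{He}. Hence
$\overline Y$ is an $R$-handlebody. If $R$ is empty, then $C$ and
$\overline Y$ are cubes with handles, possibly non-orientable. In this case
we replace $R$ by a small ball in $\Int C$, and both are again
$R$-handlebodies.

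Let $F=\partial R$ and $X=\overline Y-\Int R$. After 0-handles are
cancelled, $X$ consists of $F\times[0,1]$ and some 1-handles. Let
$\mathcal D$ be the union of their cocore disks. Let $\Delta$ be the union
of their cores, extended vertically to $F$. A regular neighborhood of
$R\cup\Delta$ has a collar as its complement in $Y$.

Let $\mathcal S$ be the set of graphs $\Theta$ attached to $R$ such that
the inclusion of $C$ is related by $\sim_R$ to an embedding onto a regular
neighborhood of $R\cup\Theta$. We must show that $\Delta\in\mathcal S$. The
set $\mathcal S$ is non-empty. By Proposition 2.4 (1) it is closed under
homotopies in $X$ which fix the feet. It is also closed under the following
moves, which change the regular neighborhood only by an isotopy fixed on
$R$: sliding a foot along $F$; collapsing an edge which is not a loop and
does not have both ends on $F$; and the inverse of such a collapse. (When
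an edge is collapsed into $F$, the edges at its other end acquire separate
feet.)

For $\Theta\in\mathcal S$ the inclusion $F\cup\Theta\rightarrow X$ is a
bijection on components and a $\pi_1$-isomorphism on each of them. Indeed,
the universal covering space of the core $R\cup\Theta$ lies in that of
$\overline Y$ and contains the whole preimage of $F$. So the induced map
between the trees dual to this preimage is a bijection on edges. It is
therefore an isomorphism, and it matches the vertex stabilizers.

Choose $\Theta\in\mathcal S$ transverse to $\mathcal D$ and meeting it in
as few points as possible. Call the components of
$(F\cup\Theta)-\mathcal D$ \textbf{pieces}. A piece contains at most one
component of $F$. Each loop in a piece is freely homotopic into $F$ in $X$,
and hence in $F\cup\Theta$. So no loop in a piece crosses an edge of
$\Theta$ exactly once. It follows that each piece is either a tree or a
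component of $F$ with trees attached, each at one point. After collapsing
and subdividing we may assume that each piece consists of a single vertex,
or a single component of $F$, together with half-edges which run to
$\mathcal D$.

Pass to the universal covering space of a component of $X$. Let
$\mathcal T$ be the tree dual to the preimage of $\mathcal D$. The preimage
of $F\cup\Theta$ is connected and simply connected. Its lifted pieces are
therefore the vertices of a tree $\mathcal T'$, whose edges are the points
over $\Theta\cap\mathcal D$. The natural map
$\mathcal T'\rightarrow\mathcal T$ is onto, since each region contains a
component of the preimage of $F$.

Suppose this map is not injective. Then it is not locally injective, so two
half-edges of one lifted piece end on the same lifted disk. No non-trivial
covering translation preserves this disk. Hence the two half-edges project
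to half-edges with different endpoints on $\mathcal D$. If their piece
contains a component of $F$, slide the foot of one of them along the
projection of a path joining the lifted feet. The two half-edges can now be
homotoped in the complement of $\mathcal D$ so as to run side by side. Zip
them together into one edge, up to a point just beyond the disk. This is
the inverse of a collapse followed by a homotopy. It lowers the number of
points of $\Theta\cap\mathcal D$ by one, which is a contradiction.

Thus $\mathcal T'\rightarrow\mathcal T$ is an isomorphism. So every piece
contains a component of $F$, and $\Theta$ meets each disk exactly once.
Each half-edge is then an arc in $F\times[0,1]$, and it can be made
vertical by a homotopy and a slide of its foot. Hence
$\Delta\in\mathcal S$. \eop

Let $A\subseteq\Int B$ be a codimension zero submanifold which is a closed
subset of the 3-manifold $B$. Call $A$ \textbf{unknotted} in $B$ if every
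path in $B-\Int A$ with endpoints on $\partial A$ is homotopic in
$B-\Int A$, fixing its endpoints, to a path in $\partial A$. This property
is inherited by preimages in covering spaces of $B$.

We now construct $N$. We shall choose blocks $K_k$ in $M$ with
$K_k\subseteq\Int K_{k+1}$ and an exhaustion of $M$ by connected
$K_k$-handlebodies $U_k$. Let $H_k$, $C_k$, $f_k:C_k\rightarrow M$, and
$b_k:U_k\rightarrow C_k$ be given by the Core Lemma for $U_k$. We shall
also choose $K_k$-handlebodies $V_k\subseteq\Int C_k$ and $K_k$-immersions
$g_k:C_k\rightarrow C_{k+1}$. These are to satisfy the following
conditions, in which $\sim$ means $\sim_{K_k}$.
\begin{itemize}
\item[(a)] $f_k(C_k)\subseteq\Int U_{k+1}$, and $f_kb_k\sim$ the inclusion,
as maps into $U_{k+1}$.
\item[(b)] $g_k\sim b_{k+1}f_k$.
\item[(c)] $g_k(C_k)\subseteq\Int V_{k+1}$, and $g_k$ is injective on
$V_k$.
\item[(d)] $g_k$ is $\pi_1$-injective. It lifts to an embedding, with
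unknotted image, in the covering space of $C_{k+1}$ corresponding to the
image of $\pi_1(C_k)$.
\end{itemize}
Start with $K_0=\emptyset$ and with $U_0$, $C_0$, and $V_0$ balls. Suppose
that the objects of index $k$, other than $g_k$, have been chosen. By $(*)$
we may write $C_k$ as a regular neighborhood of $R\cup\Theta$, where $R$ is
a block in $C_k$ with $K_k\subseteq\Int R$ and $\Theta$ is a graph attached
to $R$.

\smallskip
\emph{Step 1.} By Proposition 2.6 choose $K_{k+1}$ and $U_{k+1}$ so that
$\Int U_{k+1}$ contains $f_k(C_k)$, the track of a path of $K_k$-immersions
from $f_kb_k$ to the inclusion, and the $k$th term of a fixed exhaustion of
$M$. Then (a) holds.

\smallskip
\emph{Step 2.} We arrange that $f_k(R)\subseteq\Int K_{k+1}$. Let
$\widehat U$ be the component of the preimage of $U_{k+1}$ in $M_{H_k}$
which contains $C_k$. It is irreducible. The cocores of the 1-handles of
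$U_{k+1}$ lift to a locally finite family of disks in $\widehat U$. Since
$\partial R$ is $\pi_1$-injective, the usual innermost disk argument
isotopes it off these disks. Each ball used in this isotopy has its
boundary disjoint from the preimage of $K_k$. No component of that preimage
lies in a ball, so the isotopy can be taken to fix the preimage of $K_k$.

The boundaries of the disks lie outside $R$, and so $R$ now misses the
disks. No component of $R$ lies in a lifted 0-handle. A further isotopy
therefore moves $R$ into the preimage of $\Int K_{k+1}$. We carry $C_k$
along by these ambient isotopies. As an abstract manifold it is unchanged,
as are $V_k$, $b_k$, and $g_{k-1}$. The map $f_k$ changes through
$K_k$-immersions into $U_{k+1}$, so (a) still holds.

\smallskip
\emph{Step 3.} Apply the Core Lemma to $U_{k+1}$ to get $C_{k+1}$,
$f_{k+1}$, and $b_{k+1}$. We have
$H_k\subseteq H_{k+1}=\pi_1(C_{k+1})$. Let $T$ be the covering space of
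$C_{k+1}$ corresponding to $H_k$. The map $b_{k+1}$ induces the natural
homomorphism $\pi_1(U_{k+1})\rightarrow H_{k+1}$, so it lifts to an
embedding of $\widehat U$ in $T$. Hence $b_{k+1}f_k$ lifts to an embedding
of $C_k$ as a core of $T$.

Apply Proposition 3.2 to the block $K_k$ in $C_{k+1}$, the covering space
$T$, and $A=C_k$. This gives a submanifold
$Y=K_k\cup E_1\cup\cdots\cup E_r$ of $T$. Each $E_i$ has finitely generated
fundamental group and covers a component of the compact manifold
$C_{k+1}-\Int K_k$. By Proposition 2.3 its interior is tame. It follows
that $\Int Y$ is tame. The Unknotting Lemma now moves $C_k$ in $\Int Y$,
fixing $R$, to a submanifold whose complement in $\Int Y$ is a collar. By
Proposition 3.2 (2) this submanifold is unknotted in $T$. Let $g_k$ be the
projection of the new embedding to $C_{k+1}$. Since $\Int Y$ meets the
preimage of $K_k$ only in the given copy, (b) holds. So does (d). Moreover
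$g_k(R)=b_{k+1}f_k(R)\subseteq\Int K_{k+1}$.

\smallskip
\emph{Step 4.} After a small perturbation, fixed on $R$, the map $g_k$ is
injective on $\Theta$ outside $\Int K_{k+1}$ and is transverse there to
$\partial K_{k+1}$. Let $V_{k+1}$ be a regular neighborhood of
$K_{k+1}\cup g_k(\Theta)$. This is a $K_{k+1}$-handlebody. Precompose $g_k$
with an embedding which shrinks $C_k$ towards $R\cup\Theta$, so that
$g_k(C_k)\subseteq\Int V_{k+1}$.

Let $\Gamma$ be the graph of $V_k$. The $K_k$-immersion $g_k$ is injective
on $K_k\cup\Gamma$ once $\Gamma$ has been put in general position in $C_k$.
It is then injective on a neighborhood of this set. So after precomposing
$g_k$ with a diffeomorphism of $C_k$ which is isotopic to the identity rel
$K_k$ we may assume that it is injective on $V_k$. None of these changes
affects (b) or (d). This gives (c) and completes the induction.

\smallskip
Let $N$ be the direct limit of the $V_k$ under the embeddings $g_k|V_k$. It
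is an open 3-manifold. It is connected because $V_k$ lies in the connected
subset $g_k(C_k)$ of $V_{k+1}$.

We first check that $N\times\R\cong M\times\R$. By Proposition 2.4 (1)
there are embeddings $\alpha_k:V_k\rightarrow U_{k+1}$ and
$\beta_k:U_k\rightarrow V_{k+1}$ with $\alpha_k\sim f_k|V_k$ and
$\beta_k\sim g_kb_k$. As maps of $V_k$ into $V_{k+2}$ we have, by (b) and
(c),
\[ \beta_{k+1}\alpha_k\sim g_{k+1}b_{k+1}f_k\sim g_{k+1}g_k, \]
and the last map is the inclusion in $N$. As maps of $U_k$ into $U_{k+2}$
we have, by (a) and (b),
\[ \alpha_{k+1}\beta_k\sim f_{k+1}g_kb_k\sim f_{k+1}b_{k+1}f_kb_k
   \sim f_kb_k\sim\mbox{the inclusion}. \]
Proposition 2.5 now applies. In particular $N$ is aspherical.

It remains to consider the covering spaces of $N$. Take a basepoint in
$V_0$. The sequence
\[ V_0\subseteq C_0\rightarrow V_1\subseteq C_1\rightarrow V_2
   \subseteq\cdots \]
shows that $\pi_1(N)$ is the direct limit of the groups $\pi_1(C_k)$. By
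(d) it is their ascending union. Let $H$ be a finitely generated subgroup
and $N_H$ the corresponding covering space. For all large $k$ we have
$H\subseteq\pi_1(C_k)$. Let $T_k$ be the covering space of $C_k$
corresponding to $H$. By (d), $g_k$ lifts to an embedding of $T_k$ as an
unknotted submanifold of $T_{k+1}$.

The immersions $C_k\rightarrow V_{k+1}\subseteq N$ lift to compatible
immersions $T_k\rightarrow N_H$. We claim that these identify $N_H$ with
the union of the $T_k$. Every path in $N$ which starts at the basepoint
lies in some $V_k$ and so lifts to $T_k$. Hence the images cover $N_H$.
Suppose two points of $T_k$ have the same image in $N_H$. Then, regarded as
points of $T_{k+1}$, they lie over the same point of
$V_{k+1}\subseteq C_{k+1}$. The cosets of $H$ in $\pi_1(C_{k+1})$ inject
into the cosets of $H$ in $\pi_1(N)$, so the two points coincide. This
proves the claim.

Now let $P$ be a compact polyhedron in $N_H$, and choose $k$ with
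$P\subseteq\Int T_k$. By Propositions 2.3 and 2.2 each component of $T_k-P$
has finitely generated fundamental group. Every component of $N_H-P$ meets
$T_k-P$. A loop in $N_H-P$ based in $T_k-P$ lies in some $T_m$. Since each
$T_j$ is unknotted in $T_{j+1}$, the loop can be pushed successively into
$T_{m-1},\ldots,T_k$ by homotopies which move only points outside
$\Int T_k$. These homotopies miss $P$. Thus the fundamental group of each
component of $N_H-P$ is a quotient of that of a component of $T_k-P$. By
Proposition 2.2, $N_H$ is tame. \eop

\section{Manifolds Which Are Not Aspherical}

A \textbf{punctured ball} is the complement in $S^3$ of the interiors of
finitely many disjoint balls. Call a compact set $Z\subseteq S^3$
\textbf{standard} if it is the intersection of a nested sequence of finite
disjoint unions of round balls whose diameters tend to zero. Such a set is
totally disconnected, and $S^3$ is the end compactification of $S^3-Z$.

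\begin{thm} Let $M$ be any 3-manifold without boundary. Then there is a
3-manifold $N$ such that $N\times\R$ is diffeomorphic to $M\times\R$ and
the universal covering space of $N$ is homeomorphic to $S^3-Z$ for a
standard set $Z$. Hence the fundamental group of any 3-manifold acts on
$S^3$ by homeomorphisms, freely and properly discontinuously on the
complement of a standard set. \end{thm}

\pf The second statement follows from the first by extending the covering
translations over the ends.

Suppose first that $X$ is a compact 3-manifold. Its orientable cover is a
finite connected sum of prime manifolds. By geometrization and \cite{Wa}
the interior of each summand has universal covering space $S^3$,
$S^2\times\R$, or $\R^3$. So the universal covering space of $\Int X$ is a
connected sum of such manifolds along a tree, and each of its compact
subsets lies in a punctured ball.

If $M$ is closed, let $N=M$. If $M$ is open and $P^2$-irreducible, then
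Theorem 3.1 applies, and $Z$ is a point. Otherwise repeat the construction
of section 3, now allowing blocks to have spheres in their boundaries.
Carry out Step 1 and the first paragraph of Step 3, but omit Step 2 and the
unknotting. Let $g_k=b_{k+1}f_k$ and $V_{k+1}=b_{k+1}(U_{k+1})$. Make $g_k$
injective on $V_k$ as in the second paragraph of Step 4. Then (a)--(d) hold
except for the word ``unknotted.'' The proofs that
$N\times\R\cong M\times\R$ and that $N_H$ is the union of the $T_k$ did not
use that word. Taking $H$ trivial we see that the universal covering space
$\widetilde N$ is an ascending union of universal covering spaces of
compact 3-manifolds.

Thus in the remaining cases every compact subset of $\widetilde N$ lies in
a punctured ball. If $\widetilde N$ is compact, then it is $S^3$. Otherwise
it has an exhaustion by punctured balls $B_n$. By Alexander's theorem each
component of $B_{n+1}-\Int B_n$ is a punctured ball which meets $B_n$ in a
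single sphere. Embed $B_1$ in $S^3$ as the complement of finitely many
round balls. Inductively extend the embedding of $B_n$ over $B_{n+1}$ so
that the complementary balls are round and have diameter less than $1/n$.
The image of $\widetilde N$ is the complement of a standard set. \eop

\section{Specific Examples}

\begin{thm} Let $M$ be an open, aspherical 3-manifold. To each infinite
sequence $s$ of $0$'s and $1$'s one can associate a specific 3-manifold
$M^s$ with the following properties.
\begin{enumerate}
\item $M^s\times\R$ is diffeomorphic to $M\times\R$.
\item The universal covering space $W^s$ of $M^s$ is a Whitehead manifold.
\item Each homeomorphism type occurs among the $W^s$ for only countably
many $s$. Hence there is a continuum of these types.
\end{enumerate}
\end{thm}

\pf We use the genus one Whitehead manifolds constructed by Myers in the
proof of Theorem 4.1 of \cite{My3}, which we denote by $A^s$. They have the
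following properties. $A^s$ is exhausted by solid tori $L^s_n$, $n\geq0$,
each null-homotopic in the next. Each $L^s_n-\Int L^s_{n-1}$ is
irreducible, $\partial$-irreducible, anannular, and atoroidal. If there is
a homeomorphism $L^s_{n+1}\rightarrow L^t_{n+1}$ which takes each $L^s_i$
to $L^t_i$, then $s_i=t_i$ for $1\leq i\leq n$.

Choose a proper ray in $M$ and an exhaustion $\{X_k\}$ whose terms meet it
in initial segments. Choose a proper ray in $A^s$ which meets the $L^s_k$
in initial segments. Let $M^s$ be the end sum of $M$ and $A^s$ along these
rays. Thus $M^s$ contains a proper plane whose two open sides are copies of
$M$ and $A^s$, and $M^s$ is exhausted by boundary connected sums $V_k$ of
$X_k$ and $L^s_k$.

(1) Push the summands $X_k$ slightly off the plane to obtain an exhaustion
$\{K_k\}$ of the copy of $M$. Let $U_k$ be a collar neighborhood of $K_k$
in $K_{k+1}$. Then $V_k$ is a $K_k$-handlebody whose graph consists of the
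core circle of $L^s_k$ and an arc joining it to $K_k$. This graph can be
homotoped into $U_k$ in the complement of $\Int K_k$ in $V_{k+1}$. By
Proposition 2.4 (1) the inclusion $V_k\rightarrow V_{k+1}$ is related by
$\sim_{K_k}$ to an embedding $\alpha_k$ with image in $U_k$. Let
$\beta_k:U_k\rightarrow V_{k+1}$ be the inclusion, and apply
Proposition 2.5.

(2) By (1), $W^s$ is contractible and hence irreducible. A lift of the
plane cuts off a copy of $A^s$ from $W^s$. Splitting along this plane shows
that $W^s-\Int L^s_0$ is irreducible and that each torus $\partial L^s_n$
is incompressible in it. In particular $L^s_0$ lies in no ball, and so
$W^s$ is not $\R^3$.

(3) A 3-manifold contains only countably many solid tori up to ambient
isotopy. It therefore suffices to show that $s=t$ whenever there is a
homeomorphism $W^s\rightarrow W^t$ taking $L^s_0$ to $L^t_0$. Use such a
homeomorphism to identify the two manifolds and the two solid tori, and
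call them $W$ and $L_0$.

Fix $n$. The torus $\partial L^s_{n+1}$ is incompressible in the
irreducible manifold $W-\Int L_0$. So it can be isotoped, fixing $L_0$, off
the plane which bounds $A^t$. Then $L^s_{n+1}$ lies in $A^t$, and hence in
$\Int L^t_m$ for some $m$. The tori $\partial L^t_j$ give the torus
decomposition of $L^t_m-\Int L_0$. Since the pieces are anannular and
atoroidal, every incompressible torus in this manifold is isotopic to one
of the $\partial L^t_j$. Thus $L^s_{n+1}$ is isotopic to some $L^t_j$,
fixing $L_0$. By the uniqueness of torus decompositions $j=n+1$, and we may
assume that each $L^s_i$ is carried to $L^t_i$. Hence $s_i=t_i$ for
$i\leq n$. Since $n$ was arbitrary, $s=t$. $\Box$

\end{document}
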